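\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dg}{\dot{\gamma}}
\newcommand{\pf}{\noindent\textit{Proof: }}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]

\begin{document}

\title{A short proof of the isotropic averaging theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zambon's theorem that $C^1$-close isotropic
submanifolds of an almost-K\"ahler manifold have a canonical isotropic average.
We apply Moser's trick to $\omega-F^*\omega$ and $\omega$, where $F$ is an
explicit map that fixes the Riemannian average pointwise. No tubular
neighborhood of that average is needed. The Riemannian averaging theorem is
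proved along the way, and the constants in both theorems improve.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

Weinstein [We] showed that a family $\{N_g\}$ of $C^1$-close submanifolds of a
Riemannian manifold has a canonical average $N$. If the manifold is symplectic
and the $N_g$ are isotropic, $N$ need not be isotropic. Zambon [Za] proved that,
for a compatible metric, $N$ can be moved canonically to an isotropic
submanifold $L$. His proof starts from a sharpening of Weinstein's theorem due
to Karcher and himself. It is the only earlier proof we know of; the Legendrian
version in [Za2] follows the same construction.

In this paper we derive both averaging theorems from one elementary estimate on
Jacobi fields. We do not assume the theorem of [We] or any lemma of [Za]. Below
we state the two theorems, describe the construction, and compare it with the
earlier work.

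\subsection{The Riemannian average}\label{s11}

The definitions are those of [We] and [Za]. Submanifolds are smooth, without
boundary, and closed as subsets. They need not be compact, and $M$ need not be
complete. Norms of tensors are operator norms.

A submanifold $N$ of a Riemannian manifold $M$ forms a \emph{gentle pair}
$(M,N)$ if its normal injectivity radius is at least $1$ and if, at each point
of the tube of radius $1$ about $N$, the sectional curvatures of $M$ lie in
$[-1,1]$ and the injectivity radius of $M$ is at least $1$.

The \emph{distance} between two subspaces of equal dimension of a Euclidean
space is the largest angle that a nonzero vector of the first makes with the
second. Its sine is the norm of the difference of the two orthogonal
projections.

Put $d_0(N,N')=\sup_{x\in N'}d(x,N)$. Suppose that $N'$ lies in the tubular
neighborhood of $N$ and is the exponential image of a section of the normal
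bundle $\nu N$. Join each $x\in N'$ to its nearest point $p\in N$ by the normal
geodesic. Take the larger of $d(x,p)$ and the distance between $T_xN'$ and the
parallel translate of $T_pN$. The supremum of this number over $x\in N'$ is the
\emph{$C^1$-distance} $d_1(N,N')$.

A family $\{N_g\}$ parametrized by a probability space $G$ is called
\emph{measurable} in the sense indicated in the footnote to [We, Thm.~2.3] and
used in [Za]: the smooth tensor fields attached to $N_g$ may be integrated over
$G$, and the integrals may be differentiated under the integral sign. Finite
families and orbits of compact Lie groups are examples.

\begin{Thm}\label{riem}
Let $\{N_g^n\}_{g\in G}$ be a measurable family of submanifolds of a Riemannian
manifold $M^m$. Assume that each $(M,N_g)$ is gentle and that
$d_1(N_g,N_h)<\e<\frac1{1000}$ for all $g,h\in G$. Then the family determines a
submanifold $N^n$ with $d_1(N_g,N)<40\e$ for every $g$. The assignment is
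equivariant under isometries of $M$ and measure preserving automorphisms of $G$.
\end{Thm}

For $\e<\frac1{20000}$ this was proved in [We, Thm.~2.3] with the bound
$136\sqrt\e$ and compact $N_g$, and by Karcher and Zambon [Za, Thm.~4] with the
bound $2500\e$.

\subsection{The isotropic average}\label{s12}

An \emph{almost-K\"ahler manifold} is a symplectic manifold $(M,\omega)$ with a
Riemannian metric and an almost complex structure $I$ such that
$\omega(u,Iv)=\la u,v\ra$. Then $I$ is orthogonal and
$|\omega(u,v)|\le|u||v|$. We write $\nabla$ for the Levi-Civita connection.

\begin{Thm}[Main Theorem]\label{main}
Let $(M^m,\omega,I)$ be an almost-K\"ahler manifold with $|\nabla\omega|<1$, and
let $\{N_g^n\}_{g\in G}$ be a measurable family of isotropic submanifolds.
Assume that each $(M,N_g)$ is gentle and that $d_1(N_g,N_h)<\e<\frac1{1000}$ for
all $g,h\in G$. Then the family determines an isotropic submanifold $L^n$,
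diffeomorphic to the $N_g$, with $d_0(N_g,L)<10\e$ for every $g$. The assignment
is equivariant under isometric symplectomorphisms of $M$ and measure preserving
automorphisms of $G$.
\end{Thm}

This contains the Main Theorem of [Za], which assumes $\e<\frac1{70000}$ and
concludes $d_0(N_g,L)<1000\e$. As in [Za], one can take for $G$ a compact Lie
group acting by isometric symplectomorphisms, with its Haar measure, and
$N_g=gN_0$. Then $L$ is a $G$-invariant isotropic submanifold near $N_0$.

\subsection{Outline of the proof}\label{s13}

Near each $N_g$ there are three natural objects. The first is the gradient $V_g$
of $\frac12d(\cdot,N_g)^2$. The second is the orthogonal projection $\Pi_g$ onto
the normal bundle, extended by parallel translation along normal geodesics. The
third is the primitive $\lambda_g$ of $\omega$ obtained by integrating along
these geodesics. We average all three:
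$$V=\int_GV_g\,dg,\qquad A=\int_G\Pi_g\,dg,\qquad \lambda=\int_G\lambda_g\,dg.$$

\noindent$\bullet$ \textbf{Part I.} Rounding the eigenvalues of $A$ to $0$ or
$1$ gives a projection $\Pi$. The Riemannian average is
$$N=\{W=0\},\qquad\text{where } W=\Pi V.$$
The key estimate is that $\nabla W$ is close to $\Pi_h$ for every $h\in G$.

\medskip
\noindent$\bullet$ \textbf{Part II.} Define
$$F(x)=\exp_x(-W(x)).$$
This map fixes $N$ pointwise, so $\omega-F^*\omega$ restricts to zero on $N$. By
the key estimate, $dF$ is close to $1-\Pi_h$, whose image is a parallel
translate of an isotropic subspace. Hence $F^*\omega$ is small. Its primitive
$F^*\lambda$ is small too. Moser's trick therefore gives a map $\phi_1$, close
to the identity, with $\phi_1^*\omega=\omega-F^*\omega$. We set $L=\phi_1(N)$.

\subsection{Earlier work and structure of the paper}\label{s14}

The definition of $N$ is Weinstein's, who builds on ideas of Whitney, Cartan,
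Grove--Karcher and de la Harpe--Karoubi. The ways of bounding the second
fundamental form and $\nabla\Pi_g$, and the use of degree theory, also come from
[We]. Estimating $\nabla V_g$ by Jacobi fields is the idea of Karcher and Zambon
[Za, \S2]. The plan of correcting $N$ by Moser's trick [Mo] is Zambon's, and the
forms $\lambda_g$ appear in [Za, \S7.2]. Perturbing a symplectic form to
prescribe its restriction to a submanifold is a familiar device (see [Go]), and
quantitative Moser arguments that produce Lagrangian submanifolds are also used
in [Ga].

The new ingredient is the form $\omega-F^*\omega$. In [Za] its role is played by
$\int_G(\varphi_g^{-1})^*\omega\,dg$, where $\varphi_g$ maps a tube about $N_g$
to a neighborhood of $N$. No bound on the second fundamental form of $N$ is
available, and estimating and inverting $\varphi_g$ on a tube of definite size
takes Sections 3--6 and the three appendices of [Za]. The map $F$ is never
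inverted, so that problem does not arise. Part I is short because we compare
$N_g$ with $N_h$ only by integrating along normal geodesics of $N_h$.

Section \ref{s2} treats a single submanifold. Sections \ref{s3} and \ref{s4}
carry out Parts I and II, and Section \ref{s5} contains some remarks.

\section{Estimates near one submanifold}\label{s2}

We identify the tangent spaces along a geodesic by parallel translation. All
geodesics below lie where the sectional curvatures are in $[-1,1]$. There the
curvature tensor satisfies the standard bounds
$$|R(u,v)v|\le|u||v|^2,\qquad |R(u,v)w|\le\tfrac43|u||v||w|;$$
see [BK, \S6.1].

\begin{Lem}\label{jac}
Let $J$ be a Jacobi field along a geodesic $[0,1]\to M$ of length $\ell$, and
let $\mu=\max|J|$. Then
\begin{gather}
|J(1)-J(0)-J'(t)|\le\tfrac12\ell^2\mu\qquad\text{for all }t\in[0,1],\label{j1}\\
\mu\le\max\{|J(0)|,|J(1)|\}+\tfrac12\ell^2\mu.\label{j2}
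\end{gather}
\end{Lem}
\pf The Jacobi equation gives $|J''|\le\ell^2\mu$. The vector in (\ref{j1})
equals $\int_0^1(J'(s)-J'(t))\,ds$, which proves (\ref{j1}). Integrating that
vector from $0$ to $t$ shows that $J(t)$ is within $\frac12\ell^2\mu$ of
$(1-t)J(0)+tJ(1)$, which proves (\ref{j2}). \eop

Fix $g\in G$. The second fundamental form $B$ of $N_g$ satisfies
$|B|\le\frac32$. We recall the reason from [We, Cor.~3.2]. Let $\xi$ be a unit
normal vector, $w$ a unit tangent vector at the same point, and $0<\ell<1$. The
geodesic of length $\ell$ in direction $\xi$ has no focal points, so its index
form is nonnegative on the field $(1-t/\ell)w$. This gives
$\la B(w,w),\xi\ra\le\frac1\ell+\frac\ell3$. Now let $\ell\to1$, apply this to
$\pm\xi$, and use the symmetry of $B$.

For $x$ in the unit tube about $N_g$, let $\rho_g(x)=d(x,N_g)$, and let
$\gamma:[0,1]\to M$ be the normal geodesic from the nearest point of $N_g$ to
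$x$. Put
$$c_t(x)=\gamma(t),\qquad V_g(x)=\dg(1).$$
Let $\Pi_g(x)$ be the orthogonal projection of $T_xM$ onto the parallel
translate of $\nu_{\gamma(0)}N_g$ along $\gamma$. Thus $|V_g|=\rho_g$, and along
$\gamma$ the field $\Pi_g$ is parallel and fixes $\dg$. The fibers of $c_0$ are
called \emph{normal slices}.

\begin{Prop}\label{one}
At points where $\rho_g\le\frac1{100}$ we have:
\begin{enumerate}
\item[(a)] $|dc_t|\le1.1$ for all $t\in[0,1]$;
\item[(b)] $|u-\Pi_gu|\le2\rho_g|u|$ if $u$ is tangent to a normal slice;
\item[(c)] $|\nabla V_g-\Pi_g|\le2\rho_g$;
\item[(d)] $|\nabla\Pi_g|\le2$.
\end{enumerate}
\end{Prop}
\pf Let $u\in T_xM$ be a unit vector, tangent to a curve $x(s)$, and write
$\rho=\rho_g(x)$. The variation $c_t(x(s))$ consists of geodesics normal to
$N_g$. Its Jacobi field $J(t)=dc_t(u)$ therefore satisfies
$$J(1)=u,\qquad J'(1)=\nabla_uV_g,\qquad \Pi_gJ(0)=0,\qquad
|(1-\Pi_g)J'(0)|\le\tfrac32\rho\mu,$$
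where $\mu=\max|J|$. The last inequality holds because the tangential part of
$J'(0)$ is, up to sign, the shape operator of $\dg(0)$ applied to $J(0)$.
Applying $1-\Pi_g$ to the vector in (\ref{j1}) with $t=0$ gives
\begin{equation}\label{foot}
|(1-\Pi_g)u-J(0)|\le\left(\tfrac32\rho+\tfrac12\rho^2\right)\mu.
\end{equation}
By (\ref{j2}) and (\ref{foot}) we get $\mu\le1+(\frac32\rho+\rho^2)\mu$. Hence
$\mu\le1.1$, which is (a).

If $u$ is tangent to a slice then $J(0)=0$, so (\ref{foot}) gives (b). For
general $u$, (\ref{foot}) and (\ref{j1}) with $t=1$ give
$|J'(1)-\Pi_gu|\le(\frac32\rho+\rho^2)\mu\le2\rho$, which is (c).

For (d), note that $\nabla_{J(0)}\Pi_g$ is symmetric and interchanges $TN_g$ and
$\nu N_g$. On $TN_g$ it equals $-B(J(0),\cdot)$, so its norm is at most
$\frac32\mu$. Along the variation we have $\nabla_t\Pi_g=0$, and therefore
$\nabla_t\nabla_s\Pi_g=[R(\dg,J),\Pi_g]$. This has norm at most $\frac83\rho\mu$.
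Integrating in $t$ gives $|\nabla_u\Pi_g|\le(\frac32+\frac83\rho)\mu\le2$. \eop

\section{Construction of the Riemannian average}\label{s3}

In this section we prove Theorem \ref{riem}. Fix any $h\in G$ and put
$$U_h=\left\{\rho_h<\tfrac9{1000}\right\},\qquad \sigma=\rho_h+\e.$$
Thus $\sigma<\frac1{100}$ on $U_h$. The element $h$ and the number $\e$ enter
only the estimates. The objects we construct are defined on $\bigcup_hU_h$ by
formulas that involve neither.

\subsection{Estimates on the vector field $W$}\label{s31}

\begin{Lem}\label{two}
On $U_h$ we have $\rho_g\le\sigma$ and $|\Pi_g-\Pi_h|\le2\sigma$ for every
$g\in G$.
\end{Lem}
\pf At points of $N_h$, the hypothesis $d_1(N_g,N_h)<\e$ gives $\rho_g<\e$ and
$|\Pi_g-\Pi_h|<\e$. Now move out along a normal geodesic of $N_h$. The function
$\rho_g$ is $1$-Lipschitz, $\Pi_h$ is parallel, and $|\nabla\Pi_g|\le2$ by
Proposition \ref{one}(d). \eop

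So $V=\int_GV_g\,dg$ and $A=\int_G\Pi_g\,dg$ are defined on $U_h$. Integrating
the bounds of Lemma \ref{two} and Proposition \ref{one}(c),(d) over $G$ gives
\begin{equation}\label{av}
|V|\le\sigma,\qquad|\nabla V-\Pi_h|\le4\sigma,\qquad
|A-\Pi_h|\le2\sigma,\qquad|\nabla A|\le2.
\end{equation}
The symmetric operator $A$ thus has $m-n$ eigenvalues within $2\sigma$ of $1$
and $n$ eigenvalues within $2\sigma$ of $0$. Let $E$ be the sum of the
eigenspaces of the first kind, let $\Pi$ be the orthogonal projection onto $E$,
and let $W=\Pi V$.

\begin{Prop}\label{W}
The fields $\Pi$ and $W$ are smooth, and on $U_h$
$$|\Pi-\Pi_h|\le4\sigma,\qquad|W|\le\sigma,\qquad|\nabla W-\Pi_h|\le13\sigma.$$
\end{Prop}
\pf Since $|\Pi-A|\le2\sigma$, the first two bounds follow from (\ref{av}). We
have
$$\Pi=\frac1{2\pi i}\oint_{|z-1|=1/2}(z-A)^{-1}\,dz,$$
and the contour has distance at least $0.48$ from the spectrum of $A$. Hence
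$\Pi$ is smooth, and $|\nabla\Pi|\le\frac12(0.48)^{-2}|\nabla A|\le5$. Finally,
$$\nabla W-\Pi_h=(\nabla\Pi)V+\Pi(\nabla V-\Pi_h)+(\Pi-\Pi_h)\Pi_h,$$
and the three terms are bounded by $5\sigma$, $4\sigma$ and $4\sigma$. \eop

\subsection{The zero set of $W$}\label{s32}

\begin{Prop}\label{zero}
The zero set $N$ of $W$ in $U_h$ is a closed $n$-dimensional submanifold of $M$,
independent of $h$. It lies in $\{\rho_h<2\e\}$, it is the exponential image of
a section of $\nu N_h$, and $d_1(N_h,N)<40\e$.
\end{Prop}
\pf \textit{Step 1: location of the zeros.} Let $\gamma$ be the normal geodesic
from $N_h$ to $x\in U_h$. Along $\gamma$ we have $V_h=t\dg$, so $W-V_h$ has
covariant derivative $(\nabla W-\Pi_h)\dg$. At $\gamma(0)$ its norm is at most
$\e$. By Proposition \ref{W}, $|W-V_h|\le\e+0.13\rho_h$ at $x$. Therefore
\begin{equation}\label{out}
\la W,V_h\ra\ge\rho_h(0.87\rho_h-\e)>0\qquad\text{wherever }\rho_h\ge2\e.
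\end{equation}
So $N\subset\{\rho_h<2\e\}$, and in particular $N$ is closed in $M$. By Lemma
\ref{two}, $N\subset\{\rho_g<3\e\}\subset U_g$ for every $g$. Exchanging the
roles of $g$ and $h$ shows that $N$ does not depend on $h$.

\medskip
\noindent\textit{Step 2: there is exactly one zero in each slice.} Let $D$ be
the part of a normal slice of $N_h$ where $\rho_h\le2\e$. It is a closed ball of
dimension $m-n$. For $u\in T_xD$, Propositions \ref{one}(b) and \ref{W} give
\begin{equation}\label{slice}
|u-\Pi u|\le6\sigma|u|,\qquad|u-\nabla_uW|\le15\sigma|u|.
\end{equation}
By the first inequality, $\Pi$ maps $T_xD$ isomorphically onto $E_x$. So no
nonzero vector of $E_x$ is orthogonal to $T_xD$. Hence the component $Y$ of
$W|_D$ tangent to $D$ has the same zeros as $W|_D$.

By the second inequality, the linearization of $Y$ at a zero is within
$15\sigma<1$ of the identity. So each zero is nondegenerate, of index $+1$. By
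the Gauss lemma, $V_h$ is an outward normal to $\partial D$ in $D$, so $Y$
points outward by (\ref{out}). The Poincar\'e--Hopf theorem [Mi, \S6] says that
the indices of such a field add up to $\chi(D)=1$. Thus $N$ meets $D$ exactly
once.

\medskip
\noindent\textit{Step 3: transversality.} We view $W$ as a section of the bundle
$E$, which has rank $m-n$. At $x\in N$ its derivative is $\nabla W:T_xM\to E_x$.
By (\ref{slice}) this map is injective on $T_xD$, and hence it is onto. So $N$
is an $n$-dimensional submanifold with $T_xN=\ker\nabla W$, transverse to the
slices. By Step 2 it is the image of a smooth section of $\nu N_h$.

For a unit vector $u\in T_xN$, Proposition \ref{W} gives
$|\Pi_hu|\le13\sigma<39\e$. Since $\ker\Pi_h$ is the parallel translate of
$TN_h$, we obtain $d_1(N_h,N)\le\arcsin(39\e)<40\e$. \eop

The fields $V$ and $A$ are natural under isometries and are unchanged by measure
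preserving automorphisms of $G$. The same is then true of $W$ and $N$. This
proves Theorem \ref{riem}.

\section{Proof of the Main Theorem}\label{s4}

We now assume the hypotheses of Theorem \ref{main}, and we keep the notation of
Section \ref{s3}.

\subsection{A small primitive of $\omega$}\label{s41}

With $\gamma$ and $c_t$ defined from $N_g$ as in Section \ref{s2}, put
$$\lambda_g(u)=\int_0^1\omega\big(\dg(t),dc_t(u)\big)\,dt.$$
The homotopy formula for the closed form $\omega$ reads
$d\lambda_g=c_1^*\omega-c_0^*\omega$. Here $c_1$ is the identity, and
$c_0^*\omega=0$ because $N_g$ is isotropic. Also $|\lambda_g|\le1.1\rho_g$ on
$U_h$, by Proposition \ref{one}(a). So $\lambda=\int_G\lambda_g\,dg$ satisfies
\begin{equation}\label{lam}
d\lambda=\omega,\qquad|\lambda|\le1.1\,\sigma\qquad\text{on }U_h.
\end{equation}

\subsection{Estimates on the map $F$}\label{s42}

Since $|W|<\frac1{100}$ and $(M,N_h)$ is gentle, $F(x)=\exp_x(-W(x))$ is defined
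for all $x\in U_h$.

\begin{Prop}\label{F}
On $U_h$ we have
$$|dF|\le1.14,\qquad\rho_h\circ F\le\e+0.14\rho_h,\qquad|F^*\omega|\le\tfrac13.$$
In particular $F(U_h)\subset U_h$.
\end{Prop}
\pf Fix $x\in U_h$ and write $\sigma=\sigma(x)$. The geodesic
$t\mapsto\exp_x(-tW(x))$ from $x$ to $F(x)$ has length at most $\sigma$. For a
unit vector $u\in T_xM$, let $\bar u$ be the parallel translate of $(1-\Pi_h)u$
along it. We claim that
\begin{equation}\label{dF}
|dF(u)-\bar u|\le14\sigma.
\end{equation}
Indeed, $dF(u)=J(1)$ for the Jacobi field with $J(0)=u$ and $J'(0)=-\nabla_uW$.
By (\ref{j1}) and Proposition \ref{W},
$|J(1)-\bar u|\le13\sigma+\frac12\sigma^2\mu$. Then (\ref{j2}) gives
$\mu\le1+13\sigma+\sigma^2\mu$. So $\mu\le2$, and (\ref{dF}) follows.

The bound on $|dF|$ is immediate from (\ref{dF}).

Let $\gamma$ be the normal geodesic from $N_h$ to $x$. The curve $F\circ\gamma$
starts within $\e$ of $N_h$, because $|W|\le\e$ on $N_h$. Since
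$(1-\Pi_h)\dg=0$, (\ref{dF}) applied along $\gamma$ shows that this curve has
length at most $0.14\rho_h(x)$. This gives the second bound.

Finally, let $u,v\in T_xM$ be unit vectors. The vectors $\bar u,\bar v$ have
norm at most $1$. They arise from vectors tangent to $N_h$ by parallel
translation along a path of length at most $2\sigma$. Since $N_h$ is isotropic
and $|\nabla\omega|<1$, we have $|\omega(\bar u,\bar v)|\le2\sigma$. By
(\ref{dF}),
$$|\omega(dF(u),dF(v))|\le2\sigma+2\cdot14\sigma+(14\sigma)^2<\tfrac13.$$
\eop

\subsection{The end of the proof}\label{s43}

On $U_h$ consider the closed forms
$$\omega_t=\omega-(1-t)F^*\omega,\qquad t\in[0,1].$$
By Proposition \ref{F}, $\omega_t(u,Iu)\ge\frac23|u|^2$. So they are symplectic,
and the equation
$$\omega_t(X_t,\cdot)=-F^*\lambda$$
defines a time-dependent vector field with $|X_t|\le\frac32|F^*\lambda|$. By
(\ref{lam}) and Proposition \ref{F},
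$$|X_t|\le\tfrac32\cdot1.14\cdot1.1\,(2\e+0.14\rho_h)<7\e
\qquad\text{wherever }\rho_h\le9\e.$$

Let $x\in N$. The closed ball of radius $7\e$ about $x$ lies in
$\{\rho_h<9\e\}\subset U_h$. It is compact, since the injectivity radius at $x$
is at least $1$. The integral curve of $X_t$ starting at $x$ therefore exists
for $t\in[0,1]$ and stays in this ball. So the flow $\phi_t$ of $X_t$ is defined
up to time $1$ on an open neighborhood of $N$. There
$$\frac{d}{dt}\phi_t^*\omega_t=\phi_t^*\big(-dF^*\lambda+F^*\omega\big)=0,
\qquad\text{so}\qquad\phi_1^*\omega=\omega-F^*\omega.$$
The form $\omega-F^*\omega$ restricts to zero on $N$, because $F$ is the
identity on $N$. Since $\phi_1$ is a diffeomorphism onto an open set,
$$L=\phi_1(N)$$
is an embedded isotropic submanifold, diffeomorphic to $N$ and hence to $N_h$.
It is closed: if $x_k\in N$ and $\phi_1(x_k)$ converges, then the $x_k$
eventually lie in a compact ball of radius $15\e$ about one of them, and so they
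have a limit point in $N$.

Neither $N$ nor the formula for $X_t$ depends on $h$ or $\e$, so $L$ does not
depend on them either. Thus $d_0(N_h,L)\le9\e<10\e$ for every $h\in G$. Finally,
$L$ is determined by $V$, $A$, $\lambda$ and the almost-K\"ahler structure. The
three averages are natural under isometric symplectomorphisms and are unchanged
by measure preserving automorphisms of $G$. This gives the equivariance and
proves Theorem \ref{main}. \eop

\section{Remarks on the construction}\label{s5}

\noindent\textbf{Remark 1:} \textit{Other bounds on $\nabla\omega$.}
Suppose that $|\nabla\omega|<\kappa$ with $\kappa\ge1$. Multiply both the metric
and $\omega$ by $\kappa^2$. Gentle pairs remain gentle, $|\nabla\omega|$ is
divided by $\kappa$, $d_0$ is multiplied by $\kappa$, and $d_1$ is multiplied by
at most $\kappa$. So Theorem \ref{main} holds for $\e<\frac1{1000\kappa}$, with
the same bound $10\e$.

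\medskip
\noindent\textbf{Remark 2:} \textit{An example.}
For concentric circles of radii $r_g$ in the plane, $N$ is the circle of radius
$\int_Gr_g\,dg$ and $F$ is the radial projection onto it. In polar coordinates
$\lambda_g=\frac12(r^2-r_g^2)\,d\theta$. Solving for the flow shows that $L$ is
the circle $r^2=\int_Gr_g^2\,dg$. So $N$ averages the radii, and $L$ averages
the enclosed areas.

\medskip
\noindent\textbf{Remark 3:} \textit{Comparison with Zambon's average.}
The two constructions use different Moser flows, and we do not claim that they
produce the same submanifold $L$. As in [Za], the estimate for $L$ is a $C^0$
estimate. The question raised in [Za, \S8], whether $L$ is also $C^1$-close to
the $N_g$, is not addressed here.

\end{document}
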